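\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}}

\title{\bf Necessary and sufficient conditions for moderate deviations of the empirical spectral density of moving average processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

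\begin{document}
\maketitle

\begin{abstract}
We characterize the moderate deviation principle for the periodogram of a moving average process in the weak topology of $L^p$. The characterization covers every innovation law of finite variance, every square summable filter and every moderate scale. It consists of a tail condition on the innovations, an integrability condition on the spectral density, and a tail condition on linear forms of the sample. In particular, the logarithmic Sobolev inequality assumed by Djellout, Guillin and Wu is not needed. For regular scales up to $n^{1/4}$, the third condition reduces to a bound on the expected periodogram. The exponent $1/4$ is optimal.
\end{abstract}

\noindent{\bf AMS Subject Classification:} 60F10; 60G10; 62M15.\par\smallskip
\noindent{\bf Key Words:} moderate deviations; moving average processes; periodogram; decoupling; Toeplitz matrices.

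\section{Introduction}

Let $\xi=(\xi_j)_{j\in\zz}$ be real i.i.d.\ random variables with mean $0$ and variance $1$. Given real coefficients with $0<\sum a_j^2<\infty$, put
\[
X_k=\sum_{j\in\zz}a_{j-k}\xi_j,\qquad g(\theta)=\sum_{j\in\zz}a_je^{ij\theta},\qquad f=|g|^2 .
\]
Then $(X_k)$ is a stationary moving average process with spectral density $f$. We study the moderate deviation principle (MDP) for its periodogram $\II_n$, that is, the deviations at speed $b_n^2$ of
\[
\LL_n=\frac{\sqrt n}{b_n}(\II_n-\ee\II_n),\qquad \II_n(\theta)=\frac1n\Big|\sum_{k=1}^nX_ke^{ik\theta}\Big|^2,\qquad 1\ll b_n\ll\sqrt n .
\]

For Gaussian processes, the MDP for the empirical variance is due to Bryc and Dembo \cite{BD}; see Kakizawa \cite{Ka} for other quadratic forms. The closest result to ours is that of Djellout, Guillin and Wu \cite[Theorem 2.3]{DGW}. They prove the MDP for $\LL_n$ in the weak topology of $L^p$ when the law of $\xi_0$ satisfies a logarithmic Sobolev inequality (LSI) and, with $1/p+1/p'=1$,
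\begin{equation}\label{old}
f\in L^q,\qquad \frac1q+\frac1{p'}<\frac12,\qquad b_n=o\big(n^{1/2-1/q-1/p'}\big).
\end{equation}
The LSI excludes all discrete laws and all tails heavier than Gaussian. For covariances of autoregressive processes, Gaussian integrability is known to suffice (Mas and Menneteau \cite{MM}, Miao and Shen \cite{MS}). Bitseki Penda, Djellout and Pro\"ia \cite{BDP} treat autoregressive estimators under a Chen--Ledoux tail condition on $\xi_0^2$ and $\xi_0^4$. These works use the autoregressive structure. Necessary and sufficient conditions are known for sums of i.i.d.\ variables (Ledoux \cite{Le}, Eichelsbacher and L\"owe \cite{EL}).

Our purpose is to give necessary and sufficient conditions for the MDP of $\LL_n$, with no further assumption on the innovations, the filter or the scale. We do the same for the empirical autocovariances. For example, if $f(\theta)\asymp|\theta|^{-2d}$ with $0\le d<1/2$, $b_n=n^\beta$ and $p>1$, the MDP holds in $L^p$ exactly when
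\[
\beta+2d+\frac1{p'}\le\frac12\qquad\text{and}\qquad \lim_{x\to\infty}x^{-8\beta/(1+2\beta)}\log\pp(|\xi_0|>x)=-\infty .
\]

For sufficiency we keep the outer scheme of \cite{DGW}: Fej\'er approximation, Chen's theorem for finitely dependent sequences, and a projective limit. The LSI is replaced by an estimate which controls a quadratic form through linear forms. Related moment estimates \cite{LS,Me} assume regular growth of the moments, which is not available here. The non-linear functionals also studied in \cite{DGW} are not considered.

Section 2 states the characterization, and Section 3 gives its explicit forms. Section 4 contains the a priori estimate. The theorems are proved in Section 5.

\section{MDP for the empirical spectral density}

We write $\int$ for integration over the torus against $d\theta/2\pi$, and $\LL_n(h)=\int h\LL_n$ for real $h$. For $x$ in $\rr^n$ or $\ell^2(\zz)$, $|x|$ is the Euclidean norm and $\hat x(\theta)=\sum x_ke^{ik\theta}$. We put $X=(X_1,\dots,X_n)$ and, usually omitting the index $n$,
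\[
v=b_n^2,\qquad w=\sqrt n/b_n,\qquad t=b_n\sqrt n,\qquad\text{so that}\quad t=vw,\quad n=tw .
\]
An MDP is a large deviation principle with speed $v$ and a good rate function. In finite dimension, it has \emph{covariance} $\Sigma$ if the rate is $z\mapsto\sup_\lambda\{\ip\lambda z-\frac12\ip\lambda{\Sigma\lambda}\}$.

Three conditions appear. The first concerns the innovations:
\begin{equation}\tag{T}
\ee\xi_0^4<\infty\qquad\text{and}\qquad \delta_n:=\sup_{1\le y\le v}\big(w^2\,\pp(\xi_0^2>yw)\big)^{1/y}\longrightarrow0 .
\end{equation}
If $b_n$ and $\sqrt n/b_n$ are nondecreasing, (T) is equivalent to the usual Chen--Ledoux condition for $\xi_0^2$ (see Section 5.3):
\begin{equation}\tag{CL}
\ee\xi_0^4<\infty\qquad\text{and}\qquad b_n^{-2}\log\big(n\,\pp(\xi_0^2>b_n\sqrt n)\big)\longrightarrow-\infty .
\end{equation}
The second concerns the spectral density:
\begin{equation}\tag{F$_p$}
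p<2\qquad\text{and}\qquad f\in L^{2p/(2-p)} .
\end{equation}
The third concerns linear forms of the sample, which are sums of independent variables. Let
\[
\UU_{n,p}=\{u\in\rr^n:\ |\ip ux|\le\|\hat x\|_{2p}\text{ for all }x\in\rr^n\}.
\]
Thus $\UU_{n,1}$ is the Euclidean unit ball. Put
\[
J_p(x)=-\limsup_{n\to\infty}\frac1v\log\sup_{u\in\UU_{n,p}}\pp\big(\ip uX^2>xt\big).
\]
The condition is
\begin{equation}\tag{W$_p$}
J_1(x)=\infty\text{ for all }x>0\quad\text{if }p=1;\qquad \lim_{x\to\infty}J_p(x)=\infty\quad\text{if }p>1 .
\end{equation}

These conditions are already forced by a rough upper bound. We say that (U$_h$) holds if, for some $c_h>0$,
\begin{equation}\tag{U$_h$}
\limsup_{n\to\infty}\frac1v\log\pp(|\LL_n(h)|\ge x)\le-c_hx^2\qquad\text{for all }x>0 .
\end{equation}
Finally, let $\kappa_4=\ee\xi_0^4-3$, let $h_e$ be the even part of $h$, and set
\[
\Sigma(h,k)=2\int f^2h_ek_e+\kappa_4\int fh\int fk .
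\]

We begin with the autocovariances.

\begin{thm}\label{cov}
Fix an integer $l_0\ge0$. The following are equivalent.
\begin{itemize}
\item[(a)] The vector $\big(t^{-1}\sum_{k=1}^n(X_kX_{k+l}-\ee X_kX_{k+l})\big)_{0\le l\le l_0}$ satisfies the MDP with some covariance.
\item[(b)] {\rm(U$_h$)} holds for the single function $h=1$.
\item[(c)] {\rm(T)}, {\rm(F$_1$)} and {\rm(W$_1$)} hold.
\end{itemize}
The covariance is then $(\Sigma(\cos k\theta,\cos l\theta))_{0\le k,l\le l_0}$.
\end{thm}

Our main result is the following.

\begin{thm}\label{main}
Let $1\le p<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $(\LL_n)$ satisfies the MDP on $(L^p,\sigma(L^p,L^{p'}))$ with a rate function homogeneous of degree two.
\item[(b)] {\rm(U$_h$)} holds for every $h\in L^{p'}$.
\item[(c)] {\rm(T)}, {\rm(F$_p$)} and {\rm(W$_p$)} hold.
\end{itemize}
In that case let $S=\{f>0\}$ and $|S|=\int\one_S$. If $\varphi=f\zeta$, where $\zeta\in L^2$ is even and vanishes off $S$, the rate function is
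\begin{equation}\label{rate}
I(\varphi)=\frac14\int_S(\zeta-\zeta_S)^2+\frac{|S|\,\zeta_S^2}{2(2+\kappa_4|S|)},\qquad \zeta_S=\frac1{|S|}\int\zeta ,
\end{equation}
with $0/0=0$ and $c/0=\infty$ for $c>0$. For all other $\varphi$, $I(\varphi)=\infty$.
\end{thm}

\begin{rem}
If $f>0$ a.e.\ and $\kappa_4>-2$, then (\ref{rate}) is the rate function of \cite{DGW},
\[
\int\frac{\varphi^2}{4f^2}-\frac{\kappa_4}{2+\kappa_4}\Big(\int\frac{\varphi}{2f}\Big)^2 .
\]
When $f$ vanishes on a set of positive measure, $2+\kappa_4$ must be replaced by $2+\kappa_4|S|$.
\end{rem}

\begin{rem}
By the two theorems, a Gaussian upper bound for $\sum_{k\le n}X_k^2$ alone implies the MDP for the whole periodogram in $L^1$.
\end{rem}

\section{MDP under explicit conditions}

We say that \emph{the MDP holds in $L^p$} when the statements of Theorem \ref{main} are true. In many cases (W$_p$) can be replaced by the spectral condition
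\begin{equation}\tag{S$_p$}
b_n\|\ee\II_n\|_\infty=o(\sqrt n)\quad\text{if }p=1;\qquad b_nn^{1/p'}\|\ee\II_n\|_\infty=O(\sqrt n)\quad\text{if }p>1 .
\end{equation}
Recall that $\ee\II_n$ is the $n$th Fej\'er mean of $f$.

\begin{thm}\label{expl}
Conditions {\rm(T)}, {\rm(F$_p$)} and {\rm(S$_p$)} are always necessary for the MDP in $L^p$. They are sufficient in each of the following cases:
\begin{itemize}
\item[(i)] $\ee e^{\delta\xi_0^2}<\infty$ for some $\delta>0$ (then {\rm(T)} is automatic);
\item[(ii)] $p=1$ and $f$ is bounded (then {\rm(F$_1$)} and {\rm(S$_1$)} are automatic);
\item[(iii)] $f\in L^q$, $r:=1/q+1/p'\le1/2$, $b_n$ is nondecreasing and $b_nn^{-1/(2+4r)}$ is nonincreasing;
\item[(iv)] $b_n$ is nondecreasing and $b_nn^{-1/4}$ is nonincreasing.
\end{itemize}
\end{thm}

In the setting of (\ref{old}) this gives the exact assumption on the innovations and the exact range of scales.

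\begin{cor}\label{Lq}
Let $r=1/q+1/p'<1/2$.
\begin{itemize}
\item[(i)] If $f\in L^q$, $b_n=O(n^{1/2-r})$ and $\ee e^{\delta\xi_0^2}<\infty$ for some $\delta>0$, the MDP holds in $L^p$.
\item[(ii)] If $f\in L^q$, $b_n$ is nondecreasing and $b_nn^{r-1/2}$ is nonincreasing, the MDP holds in $L^p$ if and only if {\rm(CL)} holds.
\item[(iii)] If $b_nn^{r-1/2}$ is unbounded, there is a filter with $f\in L^q$ for which the MDP in $L^p$ fails for every innovation law.
\end{itemize}
\end{cor}

Since the LSI implies Gaussian integrability, part (i) contains \cite[Theorem 2.3]{DGW}. The next corollary covers fractional ARIMA processes.

\begin{cor}\label{farima}
Let $f(\theta)\asymp|\theta|^{-2d}$ on $[-\pi,\pi]$ with $0\le d<1/2$, and let $b_n=n^\beta$ with $0<\beta<1/2$. The MDP holds in $L^p$ if and only if $\beta+2d+1/p'\le1/2$, with strict inequality when $p=1$, and
\[
x^{-8\beta/(1+2\beta)}\log\pp(|\xi_0|>x)\longrightarrow-\infty\qquad(x\to\infty).
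\]
\end{cor}

The exponent $1/4$ in Theorem \ref{expl}(iv) cannot be increased. Beyond it, several large innovations can resonate with the filter, and (W$_p$) detects this while (T) and (S$_p$) do not.

\begin{prop}\label{counter}
Let $b_n=n^\beta$ with $1/4<\beta<1/2$. There is a moving average process which satisfies {\rm(T)}, {\rm(F$_1$)} and {\rm(S$_1$)}, but for which the MDP in $L^1$ fails.
\end{prop}

\section{A priori estimation}

From now on $K\ge1$ is fixed and $n$ is large. The letters $c,C$ denote positive constants which do not depend on $n$. A prime on a random sequence denotes an independent copy, and $(\varepsilon_j)$ are independent random signs. We measure deviations at probability level $e^{-Kv}$ by the norm
\begin{equation}\label{norm}
[Y]_K=\sup\{\ee\psi Y:\ |\psi|\le e^{Kv},\ \ee|\psi|\le1\}=\min_{x\ge0}\{x+e^{Kv}\ee(|Y|-x)_+\}.
\end{equation}
This is the classical expected shortfall of $|Y|$, see \cite{RU}. Both sides are computed by taking for $x$ an upper $e^{-Kv}$-quantile of $|Y|$.

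\begin{lem}\label{basic}
\begin{itemize}
\item[(i)] $\ee|Y|\le[Y]_K\le e^{Kv}\ee|Y|$, $[Y]_K^2\le[Y^2]_K$, and for $\lambda>0$,
\[
[Y]_K\le\lambda^{-1}\big(Kv+\log\ee e^{\lambda|Y|}\big).
\]
\item[(ii)] $\pp(|Y|>[Y]_K)\le e^{-Kv}$, and $[Y]_K\le x+e^{Kv}\|Y\|_2\,\pp(|Y|>x)^{1/2}$ for $x\ge0$.
\item[(iii)] If $V_1,V_2$ are independent and $[F(z,V_2)]_K\le R(z)$ for all $z$, then $[F(V_1,V_2)]_K\le2[R(V_1)]_K$.
\item[(iv)] For at most $e^v$ variables, $[\max_i|Y_i|]_K\le2\max_i[Y_i]_{K+1}$.
\end{itemize}
\end{lem}

\begin{proof}
In (\ref{norm}) we may take $|\psi|$ to be a probability density, so (i) follows from Jensen's inequality. For (ii), test against the normalized indicator of $\{|Y|>[Y]_K\}$ times the sign of $Y$, and apply the Cauchy--Schwarz inequality to the minimum in (\ref{norm}).

The minimizing $x$ is at most $[Y]_K$. Hence $\ee(|Y|-R)_+\le e^{-Kv}R$ whenever $R\ge[Y]_K$. In (iii) this gives
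\[
[F]_K\le[R]_K+e^{Kv}\ee(|F|-R)_+\le[R]_K+\ee R .
\]
In (iv), with $x=\max_i[Y_i]_{K+1}$, it gives $\ee(\max_i|Y_i|-x)_+\le e^{-Kv}x$.
\end{proof}

By (\ref{norm}), an inequality valid for all increasing convex functions of $|Y|$ passes to $[\,\cdot\,]_K$. We use this for the following standard facts on norms of sums of independent centered terms \cite[Lemma 6.3, Theorem 4.4, Lemma 4.5]{LT}. Inserting or removing random signs costs a factor $2$. Multiplying the terms of a Rademacher sum by factors in $[-1,1]$, independent of the signs, costs nothing. Replacing the signs by standard Gaussian variables costs $\sqrt{\pi/2}$. In the same way the decoupling inequality \cite[Theorem 8.11]{FR} gives, for independent centered $\zeta_j$,
\begin{equation}\label{dec}
\Big[\sum_{i\ne j}A_{ij}\zeta_i\zeta_j\Big]_K\le4\Big[\sum_{i,j}A_{ij}\zeta_i\zeta_j'\Big]_K .
\end{equation}
All our matrices have finite rank and act boundedly on $\ell^2$, so the infinite sums below are covered by passing to the limit in $L^1$.

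The next two lemmas contain what we need from (T).

\begin{lem}\label{sums}
Assume {\rm(T)}, and let $|U|\le C_0(1+\xi_0^2+\xi_1^2)$ with $C_0\ge1$. For every $M>0$,
\begin{equation}\label{eps}
\epsilon_n(M):=w\,\ee\big(|U|e^{M(|U|\wedge t)/w};\,|U|>w\big)\longrightarrow0 .
\end{equation}
If the $U_j$ are independent copies of $U$, then uniformly over weights $0\le d_j\le1$ with $\sum d_j\le n$,
\[
\Big[\sum d_j|U_j|\one_{|U_j|>w}\Big]_K=o(t),\qquad \Big[\sum d_j(U_j-\ee U)\Big]_K\le\big(\sqrt{2K\Var U}+o(1)\big)t .
\]
In particular $[\xi_0^2]_K\le w+o(t)=o(t)$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $\epsilon_n(M)^2$ is at most $\ee(U^2;|U|>w)$, which tends to $0$, multiplied by
\[
e^{2M}w^2\pp(|U|>w)+\int_1^v2Me^{2My}w^2\pp(|U|>yw)\,dy .
\]
This expression is bounded, because $w^2\pp(|U|>yw)$ is at most $\ee U^2$ for $y\ge1$ and at most $2\delta_n^{y/(3C_0)}$ for $3C_0\le y\le v$. This proves (\ref{eps}).

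Let $V_j=|U_j|\one_{w<|U_j|\le t}$. Then $\ee e^{Md_jV_j/w}\le1+Md_j\epsilon_n(M)/w^2$, and Lemma \ref{basic}(i) gives $[\sum d_jV_j]_K\le t(K/M+\epsilon_n(M))$. The terms with $|U_j|>t$ contribute at most $e^{Kv}n\ee(|U|;|U|>t)\le t\epsilon_n(K)$. As $M$ is arbitrary, the first estimate follows.

For the second, we may now replace $U-\ee U$ by the centered version $\tilde U$ of $U\one_{|U|\le w}$. Since $|\tilde U|\le2w$, dominated convergence gives, for fixed $\lambda>0$,
\[
\ee e^{\pm\lambda d_j\tilde U/w}\le1+\frac{\lambda^2d_j}{2w^2}\ee\big(\tilde U^2e^{\lambda|\tilde U|/w}\big)=1+\frac{\lambda^2d_j}{2w^2}(\Var U+o(1)).
\]
So the norm is at most $t(K/\lambda+\lambda\Var U/2+o(1))$. It remains to optimize in $\lambda$.
\end{proof}

\begin{lem}\label{lin}
Assume {\rm(T)}. Let $2\le s<\infty$ and $1/s+1/s'=1$, and suppose that
\begin{equation}\label{Hs}
\limsup_n\ee\big(\xi_0^2\exp\{Mv(|\xi_0|/\sqrt t)^{s'}\};\,\xi_0^2\le t\big)<\infty\qquad\text{for all }M>0 .
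\end{equation}
For $s=2$ this is automatic. Let $y=y^{(n)}\in\ell^2$ satisfy $\sum_j|y_j|^s\one_{v|y_j|^s>1}\le R$ for a constant $R$. If $|y|^2=O(w)$, then $[\ip y\xi]_K=O(\sqrt t)$. If $|y|^2=o(w)$, then $[\ip y\xi]_K=o(\sqrt t)$.
\end{lem}

\begin{proof}
For $s=2$, (\ref{Hs}) follows from (\ref{eps}) with $U=\xi_0^2$. Insert random signs. The terms with $\xi_j^2>t$ contribute at most
\[
e^{Kv}|y|\,\ee(\xi_0^2;\xi_0^2>t)^{1/2}\le|y|(\epsilon_n(2K)/w)^{1/2}=o(1).
\]
For the other terms, fix $\lambda>0$ and use $\cosh z\le1+z^2e^{|z|}$ together with Young's inequality $\lambda|y_j\xi_j|/\sqrt t\le|y_j|^s+(\lambda|\xi_j|/\sqrt t)^{s'}$. We obtain
\[
\ee\cosh\big(\lambda vy_j\xi_j\one_{\xi_j^2\le t}/\sqrt t\big)\le1+C_\lambda\frac vwy_j^2e^{v|y_j|^s}.
\]
For $a,b\ge0$ we have $\log(1+ae^b)\le ea+b\one_{b>1}$. Hence the norm of the truncated sum is at most $\lambda^{-1}\sqrt t\,(K+1+R+eC_\lambda|y|^2/w)$. Take $\lambda=1$ in the first case and $\lambda$ large in the second.
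\end{proof}

The following comparison of weak and strong norms needs no regularity of the tails.

\begin{lem}\label{hilb}
Let the $\zeta_j$ be i.i.d., centered and square integrable, and let $B$ be a finite rank operator from $\ell^2$ to a Hilbert space. With $(e_j)$ the canonical basis,
\[
\big[|B\zeta|\big]_K\le\Big[\sum|Be_j|^2\zeta_j^2\Big]_K^{1/2}+8\sup_{|u|\le1}[\ip u{B\zeta}]_K .
\]
\end{lem}

\begin{proof}
Write the claim as $N\le D^{1/2}+8\sigma$. By (\ref{dec}) and Lemma \ref{basic}(i),(iii),
\[
N^2\le\big[|B\zeta|^2\big]_K\le D+4[\ip{B\zeta}{B\zeta'}]_K\le D+8\sigma N .
\]
Since $N$ is finite, the claim follows.
\end{proof}

We can now prove the estimate which replaces the LSI. Its last step covers a set of gradients by means of its Gaussian width, an idea used in non-linear large deviations \cite{CD,El}.

\begin{prop}\label{key}
Assume {\rm(T)}. There are $C_K$ and $n_0$ such that the following holds for $n\ge n_0$. Let $B:\ell^2\to\rr^n$ be a bounded operator and $A=B^*B$, and let $R>0$ satisfy
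\[
\sup_j|Ae_j|\le R,\quad \tr A\le Rn,\quad \tr A^2\le R^2n,\quad \|A\|\le Rw,\quad \sup_{|u|\le1}[\ip u{B\xi}]_{K+1}^2\le Rt .
\]
Then $\big[|B\xi|^2-\tr A\big]_K\le C_KRt$.
\end{prop}

\begin{proof}
We may take $R=1$. Then $0\le A_{jj}\le1$, and Lemma \ref{sums} bounds the diagonal part $\sum A_{jj}(\xi_j^2-1)$. By (\ref{dec}) and symmetrization, it remains to bound $[\ip{B\zeta}{B\zeta'}]_K$, where $\zeta_j=\varepsilon_j\xi_j$. Write $\zeta=\eta+\chi$ with $\eta_j=\zeta_j\one_{\zeta_j^2\le w}$. Contraction and removal of the signs give
\begin{equation}\label{weak}
[\ip u{B\omega}]_{K+1}\le2\sqrt t\,|u|\qquad\text{for }\omega\in\{\zeta,\eta,\chi\}.
\end{equation}

\step{Step 1. Large values.} By Lemmas \ref{hilb} and \ref{sums}, $[|B\chi|]_K\le17\sqrt t$. By (\ref{weak}) and Lemma \ref{basic}(iii), both $\ip{B\chi}{B\zeta'}$ and $\ip{B\eta}{B\chi'}$ therefore have norm at most $68t$. For the remaining term, put $N(y)=[\ip y\eta]_K$. Lemma \ref{basic}(iii) gives
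\[
[\ip{A\eta}{\eta'}]_K\le2[N(A\eta)]_K .
\]

\step{Step 2. The dual ball of $N$.} Let $Z=\{m\in\ell^2:\ip ym\le N(y)\text{ for all }y\}$, so that $N(y)=\sup_{m\in Z}\ip ym$. The set $Z$ is convex and invariant under changes of signs, hence stable under setting coordinates to zero. For $m\in Z$ we have $\|m\|_\infty\le\sqrt w$ and, by (\ref{weak}), $|Bm|\le2\sqrt t$.

Put $\tau=\log w/(2\sqrt w)$. Splitting at $|\eta_0|=w^{1/4}$, we find
\[
\ee\eta_0^2e^{\tau|\eta_0|}\le e^{\tau w^{1/4}}+\ee(\xi_0^4;\xi_0^2>\sqrt w)\le2 .
\]
Thus $\ee e^{s\eta_0}\le e^{s^2}$ for $|s|\le\tau$. Given $m\in Z$, let $y_j=\operatorname{sgn}(m_j)(|m_j|\wedge\tau)$. Lemma \ref{basic}(i) with $\lambda=1/2$ gives $\ip ym\le2(K+1)v+|y|^2/2$. Since $|y|^2\le\ip ym$, it follows that
\[
\sum_j\min(m_j^2,\tau|m_j|)=\ip ym\le4(K+1)v .
\]
Separating the coordinates with $|m_j|\le\tau$ from the others, we obtain
\begin{equation}\label{split}
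N(A\eta)\le C_K\sqrt v\,|A\eta|+\sup_{y\in\mathcal T}|\ip y\eta|,\qquad \mathcal T=\{Am:\ m\in Z,\ \|m\|_1\le4(K+1)v/\tau\}.
\end{equation}
By (\ref{weak}), $[\ip u{A\eta}]_K\le2\sqrt t\,\|B\|\le2\sqrt n$ for $|u|\le1$. By Lemma \ref{sums}, $[\sum|Ae_j|^2\xi_j^2]_K\le2n$. So Lemma \ref{hilb} gives $[|A\eta|]_K\le18\sqrt n$, and the first term of (\ref{split}) has norm at most $C_Kt$.

\step{Step 3. The supremum over $\mathcal T$.} Let $\gamma$ be a standard Gaussian sequence and $z=3\sqrt{\log w}$. The variable $(A\gamma)_j$ has variance $|Ae_j|^2\le1$, so
\[
\ee\big(|(A\gamma)_j|;\,|(A\gamma)_j|>z\big)\le C|Ae_j|^2e^{-z^2/4}.
\]
The bounds on $\|m\|_1$ and $\|m\|_\infty$ then give
\[
\ee\sup_{y\in\mathcal T}|\ip y\gamma|\le4(K+1)\frac{vz}\tau+C\sqrt w\,nw^{-9/4}\le C_Kv\sqrt w .
\]
Sudakov's minoration \cite[Theorem 3.18]{LT} states that this expectation is at least $c\epsilon\sqrt{\log M}$ if $\mathcal T$ contains $M$ points at mutual distance at least $\epsilon$. Hence there is a set $\mathcal T_0\subset\mathcal T$ of at most $e^v$ points such that $\mathcal T\subset\mathcal T_0+\mathcal T_1$, where $\mathcal T_1=\{y\in\mathcal T-\mathcal T:|y|\le C_K\sqrt t\}$.

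For $y=Am\in\mathcal T_0$, (\ref{weak}) gives $[\ip y\eta]_{K+1}\le2\sqrt t\,|Bm|\le4t$. By Lemma \ref{basic}(iv), the maximum over $\mathcal T_0$ has norm at most $8t$.

For a nonnegative $L$-Lipschitz function $F$ of $\gamma$, Gaussian concentration reads $\ee e^{\lambda(F-\ee F)}\le e^{\lambda^2L^2/2}$, whence $[F]_K\le\ee F+L\sqrt{2Kv}$. Since $|\eta_j|\le\sqrt w$,
\[
\Big[\sup_{\mathcal T_1}|\ip y\eta|\Big]_K\le\sqrt{\frac{\pi w}2}\Big[\sup_{\mathcal T_1}|\ip y\gamma|\Big]_K\le C_K\sqrt w\,\big(v\sqrt w+\sqrt{tv}\big)=2C_Kt .\qedhere
\]
\end{proof}

\section{Proofs}

Define $G_n:\ell^2\to\rr^n$ by $(G_nx)_k=\sum_ja_{j-k}x_j$, so that $X=G_n\xi$. If $P_n$ is the projection on the frequencies $1,\dots,n$, then $\widehat{G_nx}=P_n(\bar g\hat x)$ and $\widehat{G_n^*u}=g\hat u$. For even $h$, the Toeplitz matrix $T_n(h)$ is given by $\ip x{T_n(h)x}=\int h|\hat x|^2$, and $G_nG_n^*=T_n(f)$. For $x\in\rr^n$ we have $\|\hat x\|_\infty^2\le n|x|^2$, hence $\|\hat x\|_{2p}^2\le n^{1/p'}|x|^2$. Therefore
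\begin{equation}\label{op}
\|T_n(h)\|\le n^{1/p'}\|h\|_{p'},\qquad |G_n^*u|^2\le n^{1/p'}\|T_n(f)\|\quad(u\in\UU_{n,p}).
\end{equation}

For even $h\ge0$, put $B=T_n(h)^{1/2}G_n$ and $A=B^*B$. Then $t\LL_n(h)=|B\xi|^2-\tr A$. If $\Pi$ is the projection on the frequencies $1-j,\dots,n-j$, then
\begin{equation}\label{rows}
A_{jj}=\int h|\Pi\bar g|^2,\qquad \widehat{Ae_j}=e^{ij\theta}g\,\Pi(h\,\Pi\bar g).
\end{equation}
By M.~Riesz's theorem, projections on intervals of frequencies are uniformly bounded on $L^s$ for $1<s<\infty$.

\begin{lem}\label{mat}
Let $1/\alpha+1/\beta=1/2$ with $2\le\alpha,\beta\le\infty$, and put $R=\|h\|_\alpha\|f\|_\beta$. Then $A_{jj}\le CR$, $\tr A\le Rn$ and $\tr A^2\le R^2n$. If $\beta<\infty$, then also $|Ae_j|\le C_\beta R$.
\end{lem}

\begin{proof}
The bounds on $A_{jj}$ and $|Ae_j|$ follow from (\ref{rows}), H\"older's inequality and Riesz's theorem. The latter is used in $L^4$ for the first bound, and in $L^{2\beta}$ and $L^s$, $1/s=1/\alpha+1/(2\beta)$, for the second.

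For the traces we use Avram's bound \cite{Av}: the Schatten $\alpha$-norm of $T_n(h)$ is at most $n^{1/\alpha}\|h\|_\alpha$. Indeed, orthonormal eigenvectors $u_i$ have eigenvalues $\int h|\hat u_i|^2$ and satisfy $\sum_i|\hat u_i|^2=n$, so Jensen's inequality applies. Now use H\"older's inequality for Schatten norms in $\tr A^k=\tr(T_n(h)T_n(f))^k$, $k=1,2$.
\end{proof}

Lower bounds will come from two facts on Rademacher sums \cite[Chapter 4]{LT}. First, decreasing the moduli of the coefficients at most doubles the tail $\pp(|\sum\varepsilon_j\alpha_j|>z)$. Second, by Kolmogorov's minoration, there is an absolute constant $C$ such that
\begin{equation}\label{kolm}
\pp\Big(\sum\varepsilon_j\alpha_j>z\Big)\ge e^{-Cz^2/|\alpha|^2}\qquad\text{if }z\ge C|\alpha|\text{ and }Cz\|\alpha\|_\infty\le|\alpha|^2 .
\end{equation}

\begin{lem}\label{spec}
Let $\rho_n=n\max_\omega\int f\one_{|\theta-\omega|\le1/n}$. Then $\|T_n(f)\|\asymp\|\ee\II_n\|_\infty\asymp\rho_n$. If $n^{1/p'}\rho_n\ge\delta w$ for infinitely many $n$, then $J_p(x)\le Cx/\delta$ for all $x>0$, with $C$ independent of $x$ and $\delta$. In particular {\rm(W$_p$)} implies {\rm(S$_p$)}.
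\end{lem}

\begin{proof}
Let $F_l$ be the Fej\'er kernel, with coefficients $(1-|k|/l)_+$. For $n/2\le l\le2n$ we have $F_l(\theta)\le Cn/(1+n^2\theta^2)$ on $[-\pi,\pi]$ and $F_l(\theta)\ge cn$ for $|\theta|\le1/n$. So $\|F_l*f\|_\infty\asymp\rho_n$. Testing $T_n(f)$ on exponentials gives $\|\ee\II_n\|_\infty=\|F_n*f\|_\infty\le\|T_n(f)\|$. Conversely, $V=2F_{2n}-F_n$ satisfies $\hat x=V*\hat x$ for $x\in\rr^n$. Thus $|\hat x|^2\le3|V|*|\hat x|^2$ and $\|T_n(f)\|\le3\||V|*f\|_\infty\le C\rho_n$.

Let $\omega$ attain the maximum in $\rho_n$, let $l=\lceil n/2\rceil$, and put $\phi(\theta)=e^{il\theta}F_l(\theta-\omega)$. Its frequencies lie in $[1,n]$, and
\[
\|\phi\|_{(2p)'}\le n^{1/(2p)},\qquad \|g\phi\|_2^2\ge cn\rho_n,\qquad \|g\phi\|_1^2\le\int f|\phi|\le C\rho_n .
\]
So the real and imaginary parts of the coefficient vector of $n^{-1/(2p)}\phi$ belong to $\UU_{n,p}$. For one of them, say $u$, the vector $y=G_n^*u$ satisfies
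\[
|y|^2\ge cn^{1/p'}\rho_n,\qquad \|y\|_\infty\le C|y|/\sqrt n .
\]

Choose $c_0>0$ with $\pi_0=\pp(|\xi_0-\xi_0'|\ge c_0)>0$, and set $\alpha_j=c_0y_j\one_{|\xi_j-\xi_j'|\ge c_0}$. By symmetrization and contraction,
\[
4\,\pp(|\ip y\xi|>z)\ge\pp\Big(\Big|\sum\varepsilon_j\alpha_j\Big|>2z\Big).
\]
With probability at least $\pi_0/2$ we have $c_0^2\pi_0|y|^2/2\le|\alpha|^2\le c_0^2|y|^2$. For fixed $\lambda>0$ and $z=\lambda\sqrt v|y|$, (\ref{kolm}) applies on this event for large $n$, since $v,w\to\infty$. Hence $\pp(\ip uX^2>\lambda^2v|y|^2)\ge ce^{-C\lambda^2v}$. Along the given subsequence $v|y|^2\ge c\delta t$, and we take $\lambda^2=x/(c\delta)$.
\end{proof}

We also need a dual form of (W$_p$). Let
\[
Z_K=\{(\ee\psi\xi_j)_{j\in\zz}:\ \psi=\psi(\xi),\ |\psi|\le e^{Kv},\ \ee|\psi|\le1\}.
\]
For each $n$ this is a bounded, shift invariant subset of $\ell^2$, and $[\ip y\xi]_K=\sup_{m\in Z_K}\ip ym$. Hence
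\[
\sigma_p(K):=\sup_{u\in\UU_{n,p}}[\ip uX]_K=\sup_{m\in Z_K}\|\widehat{G_nm}\|_{2p}.
\]
By Lemma \ref{basic}(ii), (W$_p$) follows from the property that for every $K$,
\begin{equation}\label{dual}
\sigma_1(K)^2=o(t)\quad\text{if }p=1;\qquad \sigma_p(K)^2=O(t)\quad\text{if }p>1 .
\end{equation}
Under (F$_p$) the converse holds by the same lemma, since (\ref{op}) gives $\Var\ip uX\le C\sqrt n\le Ct$ on $\UU_{n,p}$.

Under (T), Lemma \ref{lin} with $s=2$ and unit vectors $y$ gives
\begin{equation}\label{white}
\sup_{m\in Z_K}|m|^2=o(t).
\end{equation}

\subsection{Proof of Theorems \ref{cov} and \ref{main}: sufficiency}

Assume (T), (F$_p$) and (W$_p$). In particular $g\in L^4$.

\step{Step 1. The basic bound.} Put
\[
\Delta_p(g)=\frac{n^{1/p'}\|T_n(f)\|}w+\frac{\sigma_p(K+1)^2}t .
\]
For even $h\ge0$ we have $|Bm|^2\le\|h\|_{p'}\|\widehat{G_nm}\|_{2p}^2$. So Proposition \ref{key}, Lemma \ref{mat} and (\ref{op}) give, for $1/\alpha+1/\beta=1/2$ and $\beta<\infty$,
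\begin{equation}\label{bound}
[\LL_n(h)]_K\le C_{K,\beta}\big(\|h\|_\alpha\|f\|_\beta+\|h\|_{p'}\Delta_p(g)\big).
\end{equation}
This extends to every real $h$ by taking the positive and negative parts of $h_e$. It uses only (T), and is valid for any filter and any $p$.

By Lemma \ref{spec} and (\ref{dual}), $\Delta_p(g)=O(1)$. We claim that $\Delta_1(g)\to0$. For $p=1$ this follows from the same two facts. For $p>1$ we have $\|T_n(f)\|=O(wn^{-1/p'})=o(w)$. Moreover, uniformly over $m\in Z_{K+1}$,
\[
\|\widehat{G_nm}\|_{2p}=O(\sqrt t),\qquad \|\widehat{G_nm}\|_{4/3}\le C\|g\|_4|m|=o(\sqrt t)
\]
by (\ref{white}). Since $4/3<2<2p$, H\"older's inequality proves the claim.

By (\ref{white}), $\Delta_1\to0$ also for every filter with bounded spectral density. The property $\Delta_1\to0$ is stable under linear combinations of filters, because $\|T_n(f)\|^{1/2}=\|G_n\|$ and $\sigma_1$ are seminorms in $g$.

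\step{Step 2. Finite dimensional MDP.} We use the following principle. Suppose that $Y_n^N$ satisfies the MDP with covariance $\Sigma_N$, that $\Sigma_N\to\Sigma$, and that
\[
\lim_N\limsup_n\big[|Y_n-Y_n^N|\big]_K=0\qquad\text{for all }K .
\]
Then $Y_n$ satisfies the MDP with covariance $\Sigma$. Indeed, the approximations are exponentially good by Lemma \ref{basic}(ii), and the level sets $\Sigma_N^{1/2}\{x:|x|^2\le2L\}$ converge in the Hausdorff distance. So both large deviation bounds pass to the limit; see \cite[Theorem 4.2.16]{DZ}.

First consider $Y_n=\big(t^{-1}\sum_{j=1}^n(\xi_j\xi_{j+l}-\ee\xi_j\xi_{j+l})\big)_{0\le l\le D}$. Define $Y_n^N$ in the same way from $\xi_j\one_{|\xi_j|\le N}$. By Chen's theorem \cite{Ch}, sums of a bounded, stationary, finitely dependent sequence satisfy the MDP with their asymptotic covariance. This applies to $Y_n^N$. Split the $l$th coordinate of $Y_n-Y_n^N$ according to $j$ modulo $l+1$. Each part is a sum of i.i.d.\ terms covered by Lemma \ref{sums}, whose variance tends to $0$ as $N\to\infty$. Hence $Y_n$ satisfies the MDP with covariance $\operatorname{diag}(2+\kappa_4,1,\dots,1)$.

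We now show, in four stages, that $(\LL_n(h_i))_{i\le d}$ satisfies the MDP with covariance $(\Sigma(h_i,h_j))$ for all $h_1,\dots,h_d\in L^{p'}$. We may take the $h_i$ even. At each stage the covariances converge by H\"older's inequality.

(1) \emph{$g$ and the $h_i$ are trigonometric polynomials.} Let $h$ be one of the $h_i$, and let $c_l$ be the Fourier coefficients of $fh$. Formula (\ref{rows}) holds for $G_n^*T_n(h)G_n$ whatever the sign of $h$. It shows that $\LL_n(h)$ differs from $c_0Y_{n,0}+2\sum_{l\ge1}c_lY_{n,l}$ by a bounded number of terms $O(t^{-1})(\xi_i\xi_j-\ee\xi_i\xi_j)$. These are negligible, as $[\xi_0^2]_K=o(t)$. The variance is $(2+\kappa_4)c_0^2+4\sum_{l\ge1}c_l^2=\Sigma(h,h)$, and the covariances follow by polarization.

(2) \emph{$g$ is a trigonometric polynomial and the $h_i$ are bounded.} Let $h^N$ be the Fej\'er means of $h$. Then (\ref{bound}) with $p=1$ and $\alpha=\beta=4$ gives $\limsup_n[\LL_n(h-h^N)]_K\le C\|h-h^N\|_4\to0$.

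(3) \emph{$g$ is the given filter and the $h_i$ are bounded.} We may assume that $g$ is not a trigonometric polynomial. Let $g^N$ be its Fej\'er means, and put
\[
\delta^2=\|g-g^N\|_4,\qquad g_\pm=\delta(g+g^N)\pm\delta^{-1}(g-g^N).
\]
Indicating the filter by a superscript, we have $\LL_n^g-\LL_n^{g^N}=\frac14(\LL_n^{g_+}-\LL_n^{g_-})$. Also $\|g_\pm\|_4\le C\delta$, and $\Delta_1(g_\pm)\to0$ for fixed $N$. So (\ref{bound}) with $p=1$, $\alpha=\infty$, $\beta=2$ gives
\[
\limsup_n[\LL_n^g(h)-\LL_n^{g^N}(h)]_K\le C\|h\|_\infty\|g-g^N\|_4\longrightarrow0 .
\]

(4) \emph{$p>1$ and $h_i\in L^{p'}$.} Approximate $h_i$ in $L^{p'}$ by bounded functions, and apply (\ref{bound}) with $\alpha=p'$ and $\beta=2p/(2-p)$.

Taking $p=1$ and $h_l=\cos l\theta$ proves (c)$\Rightarrow$(a) in Theorem \ref{cov}. The $l$ missing products $X_kX_{k+l}$, $n-l<k\le n$, are negligible by stationarity and (W$_1$) applied to $u=e_1$.

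\step{Step 3. Projective limit and rate function.} By \cite[Theorem 4.6.9]{DZ}, the finite dimensional MDPs give the MDP in the algebraic dual of $L^{p'}$, with the topology of pointwise convergence. The good rate function is
\[
I(\ell)=\sup_{h\in L^{p'}}\{\ell(h)-\tfrac12\Sigma(h,h)\}.
\]
If $I(\ell)<\infty$, then $|\ell(h)|\le C\|fh_e\|_2$. The functions $fh_e$ are dense in the space $H$ of even functions in $L^2$ which vanish off $S$. Hence $\ell(h)=\int hf\zeta$ for some $\zeta\in H$, and $f\zeta\in L^p$ by (F$_p$).

So $L^p$ contains both $\{I<\infty\}$ and the values of $\LL_n$. The induced topology is $\sigma(L^p,L^{p'})$, and the MDP therefore restricts to $L^p$, with the same compact level sets. Finally,
\[
I(f\zeta)=\sup_{k\in H}\Big\{\int k\zeta-\frac12\Big(2\int k^2+\kappa_4\Big(\int k\Big)^2\Big)\Big\}.
\]
The quadratic form in parentheses has eigenvalue $2+\kappa_4|S|$ on $\one_S$ and eigenvalue $2$ on its orthogonal complement. This gives (\ref{rate}), and proves (c)$\Rightarrow$(a) in Theorem \ref{main}.

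\subsection{Proof of Theorems \ref{cov} and \ref{main}: necessity}

In both theorems (a) implies (b). Indeed, a continuous linear form $\ell$ is bounded on the compact set $\{I\le1\}$, so $\ell^2\le CI$ by homogeneity, and the large deviation upper bound applies. We now prove that (b) implies (c).

\step{Step 1. Integrability.} Let $h\ge0$ be even and satisfy (U$_h$). Assume that $h=1$, or that $h,f\in L^2$. We show that $fh\in L^2$, and that $\ee\xi_0^4<\infty$ if $h=1$. Write
\[
|B\xi|^2-|B\xi'|^2=\sum_jl_j,\qquad l_j=(\xi_j-\xi_j')\big(A_{jj}(\xi_j+\xi_j')+Y_j\big),\qquad Y_j=\sum_{i\ne j}A_{ij}(\xi_i+\xi_i').
\]
Exchanging $\xi_j$ and $\xi_j'$ changes the sign of $l_j$ and leaves the other terms fixed. So $(l_j)$ has the law of $(\varepsilon_jl_j)$. Fix $R$, and put $\alpha_j=|l_j|\wedge R$ for $n/3\le j\le2n/3$ and $\alpha_j=0$ otherwise. By contraction,
\[
\pp\Big(\Big|\sum\varepsilon_j\alpha_j\Big|>t\Big)\le4\,\pp(|\LL_n(h)|\ge1/2).
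\]
If $\ee|\alpha|^2\ge2Ln$, then $\pp(|\alpha|^2\ge Ln)\ge L/R^2$. By (\ref{kolm}), the left side is then at least $LR^{-2}e^{-Cv/L}$ for large $n$. If this happens infinitely often, (U$_h$) forces $L\le4C/c_h$.

Consequently there is a constant $C_h$ with the following property. For each integer $R$ we can choose $n\ge R$ and $j\in[n/3,2n/3]$ such that
\begin{equation}\label{trunc}
\ee(l_j^2\wedge R^2)\le C_h .
\end{equation}
Let $R\to\infty$ along these choices. Then $A_{jj}\to\int fh$ by (\ref{rows}), and the variables $l_j$ are tight. As $Y_j$ is independent of $(\xi_j,\xi_j')$ and $\pp(\xi_0\ne\xi_0')>0$, the $Y_j$ are tight too. Symmetrization, Jensen's inequality and Khintchine's inequality give $\ee|Y_j|\ge c\|Y_j\|_2$. By the Paley--Zygmund inequality $\|Y_j\|_2$ is therefore bounded, and so is
\[
|Ae_j|=\|g\,\Pi(h\,\Pi\bar g)\|_2 .
\]
Under either assumption on $h$, $\Pi(h\,\Pi\bar g)\to h\bar g$ in $L^{4/3}$. Fatou's lemma gives $fh\in L^2$.

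For $h=1$, pass to a subsequence along which $Y_j$ converges in law to some $Y$, taken independent of $(\xi_0,\xi_0')$. By (\ref{trunc}), $(\xi_0-\xi_0')\big((\xi_0+\xi_0')\int f+Y\big)$ is square integrable. By Fubini's theorem, some polynomial of degree exactly two in $\xi_0$ is square integrable. Hence $\ee\xi_0^4<\infty$.

From now on we thus have $f\in L^2$ and $\ee\xi_0^4<\infty$. Since $\Var|B\xi|^2\le C\tr A^2$, the norm $\|\LL_n(h)\|_2$ is bounded whenever $\tr A^2=O(n)$. By Lemma \ref{mat}, this is the case for $h=1$.

\step{Step 2. Condition {\rm(T)}.} Take $h=1$ and suppose that (T) fails. Then for some $\delta\in(0,1)$ and infinitely many $n$, there is $y\in[1,v]$ with
\[
\pi_n:=\pp(\xi_0^2>yw)\ge\delta^y/w^2 .
\]
The fourth moment gives $n\pi_n=o(v)$. Fix $L\ge1$ and let $k=\lceil Lv/y\rceil\le2Lv/y$. Choose a uniformly random $k$-subset of $\{1,\dots,n\}$, and condition the corresponding innovations on $\xi_j^2>yw$. If $N=\#\{1\le j\le n:\xi_j^2>yw\}$, the resulting law has density
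\[
\psi=\binom Nk\binom nk^{-1}\pi_n^{-k}\le2^N\Big(\frac k{n\pi_n}\Big)^k\le2^N(2L\delta^{-y})^k .
\]
As $\ee16^N\le e^{15n\pi_n}$, we get $\log\|\psi\|_4\le2Lv\log(2L/\delta)+o(v)$. By H\"older's inequality,
\[
\ee\psi\LL_n(1)\le x+\|\psi\|_4\|\LL_n(1)\|_2\,\pp(\LL_n(1)>x)^{1/4}.
\]
So (U$_1$) gives $\limsup\ee\psi\LL_n(1)\le C\sqrt{L\log(2L/\delta)}$, with $C$ independent of $L$.

On the other hand, let $\mu_1,\mu_2$ be the first two moments of $\xi_0$ given $\xi_0^2>yw$. Put $q_1=k/n$ and $q_2=k(k-1)/(n(n-1))\le q_1^2$. For $1\le i,j\le n$,
\[
\ee\psi\xi_i\xi_j-\one_{i=j}=q_2\mu_1^2+\one_{i=j}(q_1\mu_2-q_1-q_2\mu_1^2),
\]
and the left side vanishes for all other $i,j$. The last parenthesis is at least $q_1yw/2$ for large $n$, since $q_1\to0$, $\mu_1^2\le\mu_2$ and $\mu_2\ge yw$. The matrix $A$ is nonnegative definite, and $\sum_{j=1}^nA_{jj}\ge cn$ by (\ref{rows}). Hence $\ee\psi\LL_n(1)\ge ckyw/(2t)\ge cL/2$. For large $L$ the two bounds are incompatible. So (T) holds.

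\step{Step 3. From the quadratic form to linear forms.} Let $h\in L^2$ be even and nonnegative, and suppose that (U$_h$) holds and $\tr A^2=O(n)$. We claim that for all $K\ge1$,
\begin{equation}\label{sqrtK}
\limsup_n\frac1t\sup_{m\in Z_K}\int h|\widehat{G_nm}|^2\le C_h\sqrt K .
\end{equation}
Lemma \ref{basic}(ii), with $x^2=3K/c_h$, gives $\limsup_n[\LL_n(h)]_K\le C_h\sqrt K$. By Lemmas \ref{sums} and \ref{mat}, the diagonal part obeys a bound of the same form. Hence $Q(\xi)=\sum_{i\ne j}A_{ij}\xi_i\xi_j$ satisfies $\limsup_n[Q(\xi)]_K/t\le C_h\sqrt K$.

We use the usual reverse decoupling argument. Let $\zeta_j$ be $\xi_j$ or $\xi_j'$, according to independent fair coins. Then $\zeta$ has the law of $\xi$, and
\[
4\,\ee(Q(\zeta)\mid\xi,\xi')=Q(\xi)+Q(\xi')+2\sum_{i\ne j}A_{ij}\xi_i\xi_j' .
\]
Conditional expectation does not increase the norm, so $[\sum_{i\ne j}A_{ij}\xi_i\xi_j']_{2K}\le3[Q(\xi)]_{2K}$. Testing against $\psi(\xi)\psi(\xi')$ gives $\sum_{i\ne j}A_{ij}m_im_j\le3[Q(\xi)]_{2K}$ for $m\in Z_K$. Finally $\sum A_{jj}m_j^2=o(t)$ by (\ref{white}). Since $\ip m{Am}=\int h|\widehat{G_nm}|^2$, this proves (\ref{sqrtK}).

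\step{Step 4. Condition {\rm(W$_1$)}.} For $h=1$, (\ref{sqrtK}) reads
\begin{equation}\label{sub}
\limsup_n\sigma_1(K)^2/t\le C\sqrt K\qquad(K\ge1).
\end{equation}
Thus $J_1(x)\ge cx^2$ for large $x$, and Lemma \ref{spec} gives $\|T_n(f)\|=o(w)$. We show that if (W$_1$) fails, then the left side of (\ref{sub}) grows at least linearly in $K$.

Suppose that (W$_1$) fails. Then there are $\epsilon>0$ and $K$ and, for infinitely many $n$, a vector $u$ with $|u|\le1$ such that $E=\{\ip uX>\epsilon\sqrt t\}$ has probability at least $e^{-Kv}$. Put
\[
\psi=\one_E/\pp(E),\qquad m=(\ee\psi\xi_j)_j\in Z_K,\qquad y=G_n^*u .
\]
Then $\ip ym\ge\epsilon\sqrt t$ and $|y|^2=o(w)$. By Lemma \ref{lin} with $s=2$, the coordinates with $vy_j^2\le1$ contribute $o(\sqrt t)$ to $\ip ym$. Therefore $D=\{j:vy_j^2>1,\ y_jm_j>0\}$ satisfies
\[
\#D\le v|y|^2=o(n),\qquad \sum_{j\in D}y_jm_j\ge(\epsilon-o(1))\sqrt t .
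\]

Fix an integer $L$, and choose independent uniform shifts $k_1,\dots,k_L\in\{0,\dots,n-1\}$. Let $D_i$ be the set of $j\in D$ such that $j+k_i\notin D+k_l$ for all $l\ne i$. A given $j\in D$ is missing from $D_i$ with probability at most $L\#D/n=o(1)$. By Markov's inequality, for large $n$ we can fix the shifts so that
\[
\sum_{j\in D_i}y_jm_j\ge\epsilon\sqrt t/2\qquad(1\le i\le L).
\]
The sets $D_i+k_i$ are disjoint. Let $m^i$ be the translate of $m\one_{D_i}$ by $k_i$. Then
\[
|G_{2n}m^i|\ge|G_n(m\one_{D_i})|\ge\ip y{m\one_{D_i}}\ge\epsilon\sqrt t/2 .
\]
Averaging over all subsets $\Lambda\subset\{1,\dots,L\}$, we find one for which $m^*=\sum_{i\in\Lambda}m^i$ satisfies
\[
|G_{2n}m^*|^2\ge\frac14\sum_i|G_{2n}m^i|^2\ge L\epsilon^2t/16 .
\]

Let $\psi_i$ be the translate by $k_i$ of $\ee(\psi\mid\xi_j,\ j\in D_i)$. These are independent probability densities bounded by $e^{Kv}$. Under their product over $i\in\Lambda$, the mean of $\xi$ is $m^*$. Hence $m^*\in Z_{LK}$. Splitting $\{1,\dots,2n\}$ into two halves and using the shift invariance of $Z_{LK}$, we get $|G_{2n}m^*|^2\le2\sigma_1(LK)^2$. By (\ref{sub}), $L\epsilon^2/16\le2C\sqrt{LK}$, which is false for large $L$.

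So (U$_1$) implies (T), (F$_1$) and (W$_1$). This completes the proof of Theorem \ref{cov}, and of Theorem \ref{main} for $p=1$.

\step{Step 5. The case $p>1$.} First let $1<p\le2$. Every $h\in L^{p'}$ is dominated by the even function $|h(\theta)|+|h(-\theta)|$. So Step 1 gives $fh\in L^2$ for all $h\in L^{p'}$. By the converse of H\"older's inequality, $f\in L^q$ with $1/q+1/p'=1/2$.

By Lemma \ref{mat}, Step 3 now applies to every even nonnegative $h\in L^{p'}$. Thus, for fixed $K$, the functions $|\widehat{G_nm}|^2/t$, with $n\ge1$ and $m\in Z_K$, form a weakly bounded subset of $L^p$. By the Banach--Steinhaus theorem, $\sigma_p(K)^2=O(t)$, and (W$_p$) holds.

Lemma \ref{spec} gives (S$_p$). Since $\|\ee\II_n\|_\infty\ge\int f>0$, we get $n^{1/p'}=O(w)=o(\sqrt n)$. So $p<2$, and (F$_p$) holds. Finally, (b) for some $p>2$ implies (b) for $p=2$, which we have just excluded. \qed

\subsection{Proof of Theorem \ref{expl} and of its corollaries}

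\step{Equivalence of {\rm(T)} and {\rm(CL)}.} Taking $y=v$ shows that (T) always implies (CL). Conversely, assume (CL), with $b_n$ and $w_n$ nondecreasing. Then $t_k$ increases and $t_{k+1}\le2t_k$. For $1\le y\le v_n$, let $k\le n$ be the largest integer with $t_k\le yw_n$, and put $z=w_n/w_k\ge1$. Then $k\to\infty$ uniformly in $y$, $v_k=t_k/w_k\ge yz/2$, and $k\ge w_k^2$. For any $M>4$ and large $n$,
\[
w_n^2\,\pp(\xi_0^2>yw_n)\le\frac{w_n^2}ke^{-Mv_k}\le z^2e^{-Myz/2}\le e^{-(M/2-2)y}.
\]
This proves (T).

\step{Proof of Theorem \ref{expl}.} Necessity follows from Theorem \ref{main} and Lemma \ref{spec}. For sufficiency we check (W$_p$). Let $u\in\UU_{n,p}$ and $y=G_n^*u$. By (\ref{op}) and (S$_p$), $|y|^2=O(w)$ uniformly in $u$, and $|y|^2=o(w)$ if $p=1$.

In case (i), the sub-Gaussian bound $\pp(\ip y\xi^2>xt)\le2e^{-cxt/|y|^2}$ gives (W$_p$). Also $\delta_n\le Cw^2e^{-\delta w}$, which gives (T). In case (ii), (\ref{dual}) follows from (\ref{white}). Case (iv) is case (iii) with $q=2p/(2-p)$.

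In case (iii), put $s=2/(1-r)$, so that $s'=2/(1+r)$ and $1/(2q)+1/s=1/(2p)$. The Riesz, H\"older and Hausdorff--Young inequalities give
\[
|\ip yx|\le\|P_n(\bar g\hat x)\|_{2p}\le C\|g\|_{2q}\|\hat x\|_s\le C\|g\|_{2q}\|x\|_{\ell^{s'}} .
\]
So $\|y\|_{\ell^s}$ is bounded, and Lemma \ref{lin} yields (\ref{dual}) once (\ref{Hs}) is checked.

The sequence $v_nt_n^{-s'/2}=(b_n^{1+2r}n^{-1/2})^{1/(1+r)}$ is nonincreasing. Let $\nu=\min\{k:\xi_0^2\le t_k\}$. On $\{\xi_0^2\le t_n\}$ we have $\nu\le n$, and hence $v_n(|\xi_0|/\sqrt{t_n})^{s'}\le v_\nu$. Since $v_{2k}\le2v_k$, (CL) gives
\[
\ee e^{2Mv_\nu}\le e^{2Mv_1}+\sum_{i\ge0}e^{4Mv_{2^i}}\pp(\xi_0^2>t_{2^i})<\infty .
\]
Now (\ref{Hs}) follows from the Cauchy--Schwarz inequality and $\ee\xi_0^4<\infty$. \qed

\step{Proof of Corollary \ref{Lq}.} By (\ref{op}), $\|T_n(f)\|\le n^{1/q}\|f\|_q$. For $q<\infty$, splitting off a bounded part of $f$ improves this to $o(n^{1/q})$. So (F$_p$) and (S$_p$) hold in (i) and (ii); when $p=1$ and $q=\infty$ we use $w\to\infty$. As $1/2-r\le1/(2+4r)$, both statements follow from Theorem \ref{expl}.

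For (iii), choose $n_i$ with $b_{n_i}n_i^{r-1/2}\ge4^i$, and let
\[
f=1+\sum_i2^{-i}n_i^{1/q}\one_{|\theta|\le1/n_i}\in L^q,\qquad g=\sqrt f .
\]
Then $\rho_{n_i}\ge c2^{-i}n_i^{1/q}$, so (S$_p$) fails. \qed

\step{Proof of Corollary \ref{farima}.} Here $\rho_n\asymp n^{2d}$, so the two stated conditions are (S$_p$) and (CL). They are therefore necessary. If they hold, then
\[
2d+\frac1{p'}\le\frac12-\beta<\min\Big(\frac12,\frac1{4\beta}-\frac12\Big).
\]
Theorem \ref{expl}(iii) applies with $1/q$ slightly larger than $2d$. \qed

\subsection{Proof of Proposition \ref{counter}}

Put $\delta=1/2-\beta$, so that $w=n^\delta$, and $\alpha_0=8\beta/(1+2\beta)>4/3$. Let $\xi_0$ be symmetric with $\pp(|\xi_0|>x)=e^{-cx^\alpha}$, where $\alpha>\alpha_0$ is chosen below and $c$ normalizes the variance. Then (CL), and hence (T), holds. For $i\ge1$ define
\[
k_i=2^{2^i},\qquad N_i=\lceil k_i^{1/\delta}\rceil,\qquad g_i(\theta)=k_i^{-3/4}\sum_{|l|\le k_i}\cos(lN_i\theta),\qquad g=\sum_i2^{-i}g_i .
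\]
Since $\|g_i\|_4^4\le\|g_i\|_\infty^2\|g_i\|_2^2\le27$, we have $f\in L^2$. If $n\le N_i$, then $T_n(g_i^2)$ is $\|g_i\|_2^2\le3$ times the identity. If $n>N_i$, then $\|g_i\|_\infty\le3k_i^{1/4}\le3n^{\delta/4}$. Hence $\|T_n(f)\|\le9n^{\delta/2}=o(w)$, which is (S$_1$).

Now take $k=k_i$, $n=kN_i$, $D=\{N_i,2N_i,\dots,kN_i\}$ and $u=k^{-1/2}\one_D$. All the $a_j$ are nonnegative, so $y=G_n^*u$ satisfies $y_j\ge2^{-i}k^{-1/4}$ for $j\in D$. Consider the event
\[
\xi_j>(v/k)^{1/\alpha}\ \text{ for all }j\in D,\qquad \sum_{j\notin D}y_j\xi_j\ge0 .
\]
Since $k\le v$, its probability is at least $2^{-k-1}e^{-cv}\ge e^{-Cv}$. On this event,
\[
\ip uX^2\ge4^{-i}k^{3/2-2/\alpha}v^{2/\alpha}.
\]
We have $v^{2/\alpha_0}=t$ and $3/2-2/\alpha_0>0$. Moreover $k\asymp n^{\delta/(1+\delta)}$ and $4^i\asymp(\log n)^2$. So, for $\alpha$ close enough to $\alpha_0$, the right side divided by $t$ tends to infinity. Thus $J_1(x)\le C$ for all $x$. Condition (W$_1$) fails, and so does the MDP by Theorem \ref{main}. \qed

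\end{document}
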